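# Empirical Bayes Estimation of Regularization Parameters: Log-Concave Priors and Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weight of a convex regularizer, such as total variation or the $\ell^1$ norm, is often chosen by maximizing the marginal likelihood of a single data set. Outside the Gaussian case it has not been known for which forward operators this recovers the true weight. We answer the question for every centred log-concave prior, every linear forward operator and every noise level. Let $\lambda_j$ be the eigenvalues of the covariance of the noise-free data, in units of the noise variance, and put $D=\sum_j\lambda_j^2/(1+\lambda_j)^2$. If $D\to\infty$ the global maximizer is consistent, and otherwise no estimator is. The relative error is $O_P(D^{-1/2}\log^2D)$, uniformly over dimensions, priors and operators. For the Bayesian lasso with an arbitrary design the logarithm is absent and the rate is optimal. The same holds for total variation when a fixed fraction of the directions is observed. We also treat several weights with an unknown noise level, and prove a Feldman–Hájek dichotomy for log-concave signals in white noise.

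**Key words.** Bayesian inverse problems, empirical Bayes, log-concave priors, Bayesian lasso, total variation, consistency of estimators.

**AMS subject classifications.** 62C12, 62F12, 65J22, 52A23

## 1. Introduction

Consider data $y\in\mathbb R^n$ generated from a state $u\in\mathbb R^d$ by
$$y=Au+\gamma\eta,\qquad \eta\sim N(0,I),\tag{1.1}$$
where $A$ is an arbitrary matrix and $\gamma>0$. A standard reconstruction minimizes $|y-Au|^2/(2\gamma^2)+\theta g(u)$ with $g$ convex, and its quality depends on the weight $\theta$. The empirical Bayes method reads $e^{-\theta g}$ as a prior density, integrates out $u$, and maximizes the resulting marginal likelihood over $\theta$.

We ask when this recovers the weight under which $u$ was drawn. There is only one draw, and the coordinates of $y$ are dependent. For non-Gaussian priors the marginal likelihood is a $d$-dimensional integral that in general has no closed form and need not be unimodal. We show that the answer nevertheless depends on the prior only through its covariance: the weight can be learned exactly when it could be learned under the Gaussian prior with the same covariance.

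### 1.1. Literature Review

Maximum marginal likelihood has long been used with non-Gaussian priors in tomography [23], and it is a standard way to tune the Bayesian lasso [22]. Vidal, De Bortoli, Pereyra and Durmus [25] made it practical for large imaging problems. They conjecture that the marginal likelihood concentrates sharply about one maximizer when there are many data, and note that this can be derived under simplifying assumptions such as separability [25, §3.1]. Their companion paper [6] proves convergence of the algorithm, which is a different matter from accuracy of the maximizer.

Statistical theory is available in structured models. These include diagonal Gaussian problems [7, 15], $p$-exponential priors observed directly in white noise [1], and translation-invariant Gibbs fields [5].

For linear models with i.i.d. coefficients, Fan, Guan, Shen and Wu [9] record that conditions for consistency under a general design are unknown even for parametric priors. They prove consistency of the nonparametric maximizer for compactly supported priors under a design condition, extending [20]. Lee and Deb [16] obtain the rate $d^{-1/2}$ for a mean-field approximation, under conditions on the design. According to Fan, Shen, Wang and Wu [10], consistency of likelihood methods has been established only for $n=\Omega(d)$ and particular designs, and they develop a moment method instead. Several of these papers estimate the whole coefficient distribution, which we do not attempt. On the other hand, none of them covers arbitrary operators or dependent priors such as total variation.

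Our starting point is the work of Dunlop, Helin and Stuart [7] on diagonal Gaussian models, from which we take two ideas. The first is that hyperparameters are recoverable only up to equivalence of measures. The second is that the centred parameterization, with its volume term, suits modes above the noise level, whereas the noncentred one survives in infinite dimensions. We use the two at once, on complementary subspaces, as in the partial noncentring used for sampling [21].

Gaussian calculations are replaced by recent results in convex geometry, chiefly Letwin's variance bound for quadratic forms [18].

### 1.2. Our Contribution

- We give a necessary and sufficient condition for consistent estimation of the scale of a centred log-concave prior (Theorem 4.3). Whenever it holds, the global maximizer of the marginal likelihood is consistent. This settles the question of [9] for these families, with no assumption on $A$, $n$, $d$ or $\gamma$.
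- We prove a nonasymptotic concentration bound for the marginal likelihood, of the kind conjectured in [25], together with a lower bound for all estimators (Theorem 4.2). The two match for independent coefficients with finite Fisher information, for every $A$.
- We deduce a dichotomy between equivalence and singularity (Corollary 4.4), and give a sufficient condition for recovering several weights and the noise level (Theorem 4.6).

Section 2 describes the model and the inequalities that we quote. Section 3 defines the estimator and bounds its score. Section 4 contains the consistency theorems and examples, and Section 5 lists what remains open. Three lemmas on log-concave measures are proved in the appendix.

## 2. Bayesian Inverse Problems

Throughout, $c$ and $C$ are positive universal constants that may change between lines. We write $\varphi$ for the standard Gaussian density, $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm, and $x_-=\max(-x,0)$.

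### 2.1. Log-Concave Priors

A random vector is log-concave if it has a log-concave density on the affine hull of its support.

**Assumptions 2.1.** The state is $u=\tau X$, where $X$ is log-concave, has mean zero and is independent of $\eta$. The law of $X$, the matrix $A$ and the noise level $\gamma$ are known, and $AX$ is not almost surely zero. The scale $\tau\ge0$ is unknown.

**Example 2.2 (Homogeneous Regularizers).** Let $g:\mathbb R^d\to[0,\infty)$ be convex, even, homogeneous of degree $q\geq1$, and zero only at the origin. If $X$ has density proportional to $e^{-g}$, then $u$ has density proportional to $e^{-\theta g}$ with $\theta=\tau^{-q}$. This includes all norms, and total variation on images of mean zero.

**Example 2.3 (Independent Coefficients).** Let the $X_i$ be independent, with unit variance and absolutely continuous log-concave densities $f_i$. Put $\psi_i=-(f_i'/f_i)(X_i)$ and suppose that
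$$\mathbb E\big[(1+X_i^2)\psi_i^2\big]\le J\quad\text{for all }i.$$
Laplace and Gaussian coefficients both give $J=4$. Weights and changes of basis can be absorbed into $A$, so truncated Besov priors and all centred Gaussian priors are of this form.

### 2.2. Likelihood

Put $Z=AX/\gamma$ and $Y=y/\gamma=\tau Z+\eta$. The law $P_\tau$ of $Y$ has density
$$p_\tau(y)=\mathbb E\,\varphi(y-\tau Z),$$
which is positive and smooth in $(\tau,y)$. Let $\Sigma=\operatorname{Cov}Z$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_n\ge0$, and define
$$D(\tau)=\sum_{j=1}^n\Big(\frac{\tau^2\lambda_j}{1+\tau^2\lambda_j}\Big)^2.\tag{2.1}$$
For a Gaussian prior, $2D(\tau)$ is the Fisher information for $\log\tau$. The function $D$ is increasing, and $D(s\tau)\le s^4D(\tau)$ for $s\ge1$. Moreover
$$\#\{j:\tau^2\lambda_j>1\}\le4D(\tau),\qquad \sum_{j:\,\tau^2\lambda_j\le1}\tau^4\lambda_j^2\le4D(\tau).\tag{2.2}$$

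### 2.3. Inequalities

Log-concavity is preserved by linear maps, by convolution, and by multiplication by a log-concave function. Besides this and the Prékopa–Leindler inequality, we use the following results.

**(L1)** If $Y$ is log-concave and $h$ is a nonzero polynomial of degree $k\le2$, then $\mathbb P(|h(Y)|> s\|h(Y)\|_{L^2})\le C\exp(-cs^{1/k})$ [4].

**(L2)** If $\zeta$ is real and log-concave with $\mathbb P(|\zeta|\le R)\ge2/3$, then $\mathbb E\zeta^2\le CR^2$ (Borell's lemma). If $\zeta$ has mean zero and variance one, its density is at most $1$ everywhere and at least $1/8$ at the origin [19].

**(L3)** If $Y$ is centred and log-concave with covariance $K$, and $M$ is symmetric, then
$$\operatorname{Var}\langle MY,Y\rangle\le8\|K^{1/2}MK^{1/2}\|_{HS}^2 .$$
This is [18, Theorem 1.2]. With another universal constant, which would serve equally well, it also follows from the proof of the KLS conjecture in [2].

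**(L4)** A log-concave measure with covariance $K$ has Poincaré constant at most $C\|K\|_{HS}$ [17].

**(L5)** If $N=N(0,I)$ and $P=e^{\ell}N$, then $W_2(P,N)^2\le2\,\mathrm{KL}(P\|N)\le\int|\nabla\ell|^2dP$. These are Talagrand's inequality [24] and the Gaussian logarithmic Sobolev inequality.

## 3. Point Estimation

### 3.1. Empirical Bayesian Estimation

Since $Z\neq0$ almost surely, $p_\tau(y)\to0$ as $\tau\to\infty$. The marginal likelihood therefore attains its maximum, and we let $\hat\tau$ be any measurable choice of
$$\hat\tau\in\operatorname*{arg\,max}_{\tau\in[0,\infty)}p_\tau(Y).$$
No a priori bounds on $\tau$ are imposed. We control $\hat\tau$ through the score $S_\tau=\tau\,\partial_\tau\log p_\tau$ and the quantities
$$\mathcal I(\tau)=\int S_\tau^2\,dP_\tau,\qquad G(\tau)^2=\int(S_\tau)_-^2\,dP_\tau\le\mathcal I(\tau).$$

The Fisher information $\mathcal I$ cannot be bounded in terms of $D$. If $Z$ is uniform on an interval, then $D\le1$ while $\mathcal I(\tau)$ is unbounded as $\tau\to\infty$. The large values of the score arise at the edge of the support and are positive, which is why we introduce $G$.

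### 3.2. Centred and Noncentred Scores

Differentiating with $X$ held fixed gives the noncentred form of the score,
$$S_\tau(y)=\mathbb E\big[\langle\eta,W\rangle\mid Y=y\big],\qquad W=\tau Z.\tag{3.1}$$
In Example 2.2 we may instead hold $u$ fixed, which gives the centred form
$$S_\tau(y)=\mathbb E\big[q\,g(X)-d\mid Y=y\big].\tag{3.2}$$
The term $-d$ plays the role of the log-determinant in [7]. Estimates based on (3.1) deteriorate with the signal-to-noise ratio, and those based on (3.2) deteriorate with the dimension. Parts (i) and (iv) below avoid both losses by splitting the spectrum at the noise level.

**Proposition 3.1.** *For every $\tau>0$:*

1. *(i) $G(\tau)\le C(1+D(\tau))^5$.*
2. *(ii) $\mathcal I(\tau)\le C\tau^4\operatorname{tr}\Sigma^2\le C(1+\tau^2\lambda_1)^2D(\tau)$.*
3. *(iii) In Example 2.2, $\mathcal I(\tau)\le qd$.*
4. *(iv) In Example 2.3, $\mathcal I(\tau)\le CJD(\tau)$.*

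*Proof.* Part (ii) is Lemma A.1 applied to $W$. Part (iii) follows from (3.2), because $g(X)$ has the $\mathrm{Gamma}(d/q,1)$ distribution. In the other two parts we write $D=D(\tau)$.

*(i)* Let $H$ be spanned by the eigenvectors of $\Sigma$ with $\tau^2\lambda_j>1$, and put $L=H^\perp$ and $k=\dim H$. Subscripts denote projections. By (2.2), $k\le4D$ and $\|\operatorname{Cov}W_L\|_{HS}\le2\sqrt D$. Split (3.1) as $S_H+S_L$, according to $\langle\eta,W\rangle=\langle\eta_H,W_H\rangle+\langle\eta_L,W_L\rangle$. If $k=0$ the claim follows from (ii), so assume $k\ge1$.

Let $f$ be the density of $Y_H$, and put $\chi(a)=1+k+\log(\sup f/f(a))$. Given $Y_H=a$, the vector $W_L$ is log-concave and independent of $\eta_L$. By Lemma A.3,
$$\big\|\mathbb E[W_LW_L^T\mid Y_H=a]\big\|_{HS}\le\beta(a):=1+C\chi(a)^2\sqrt D,$$
$$\mathbb E\beta(Y_H)^4+\beta(0)^4\le C(1+D)^{10}.\tag{3.3}$$
Lemma A.1, applied conditionally on $Y_H$, gives $\mathbb ES_L^2\le C\,\mathbb E\beta(Y_H)^2$.

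On $H$ we pass to a centred form. The function $V=-\log p_\tau$ is convex, and $\nabla V(y)=\mathbb E[\eta\mid Y=y]$. Substituting $W_H=y_H-\eta_H$ gives
$$S_H(y)=\langle y_H,\nabla_HV(y)\rangle-\mathbb E\big[|\eta_H|^2\mid Y=y\big].$$
Write $p(\cdot\mid a)$ for the density of $Y_L$ given $Y_H=a$. Convexity yields
$$\langle y_H,\nabla_HV(y)\rangle\ge V(y_H,y_L)-V(0,y_L)=-\log\frac{f(y_H)}{f(0)}-\Lambda(y),$$
where
$$\Lambda(y)=\log\frac{p(y_L\mid y_H)}{p(y_L\mid0)}.$$
By Lemma A.3, $\log(f(y_H)/f(0))\le2k$. By Lemma A.2,
$$\mathbb E\big[\Lambda(Y)^2\mid Y_H=a\big]\le C\max(\beta(a),\beta(0))^4.$$
We have shown that
$$(S_\tau)_-\le|S_L|+2k+|\Lambda|+\mathbb E\big[|\eta_H|^2\mid Y\big].$$
The last term has $L^2$ norm at most $k+1$, and (3.3) completes the proof.

*(iv)* Put $B=\tau A/\gamma$. Let $\Pi$ project onto the eigenvectors of $B^TB$ with eigenvalue greater than $1$, and put $\Pi'=I-\Pi$ and $M=B\Pi'$. By (2.2),
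$$k:=\|\Pi\|_{HS}^2\le4D,\qquad\|M\|\le1,\qquad\|M^TM\|_{HS}^2\le4D.$$

Define the Stein kernels $t_i=f_i(X_i)^{-1}\int_{X_i}^\infty sf_i(s)\,ds$, and let $T=\operatorname{diag}(t_i)$. The hazard rate of a log-concave density is nondecreasing, so by (L2) it is at least $1/8$ on the nonnegative part of the support. Together with reflection, this gives $0\le t_i\le8|X_i|+64$, and hence $\mathbb Et_i^2\le C$. For smooth $F$ with bounded derivatives, integration by parts gives
$$\mathbb E[X_iF]=\mathbb E[t_i\,\partial_iF],\qquad\mathbb E[\partial_iF]=\mathbb E[\psi_iF].$$

Fix $y$ and put $\Phi(x)=\varphi(y-Bx)$, so that $\tau\partial_\tau p_\tau(y)=\mathbb E\langle X,\nabla\Phi(X)\rangle$. With $\eta=y-BX$ we have
$$\nabla\Phi=\Phi B^T\eta,\qquad\nabla^2\Phi=\Phi B^T(\eta\eta^T-I)B.$$
For the modes above the noise level,
$$\mathbb E\langle\Pi X,\nabla\Phi\rangle=\mathbb E[\Phi\,\Xi_1],\qquad\Xi_1=\sum_i\Pi_{ii}(X_i\psi_i-1)+\sum_{i\ne j}\Pi_{ij}\psi_iX_j.$$
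For the others, put $F=\Pi'\nabla\Phi=\Phi M^T\eta$. Then
$$\mathbb E\langle X,F\rangle=\sum_i\mathbb E[t_i\partial_iF_i]=\sum_{i,j}(\Pi'_{ij}+\Pi_{ij})\,\mathbb E[t_i\partial_jF_i]=\mathbb E[\Phi(\Xi_2+\Xi_3)],$$
where
$$\Xi_2=\langle\eta,MTM^T\eta\rangle-\operatorname{tr}(MTM^T),\qquad\Xi_3=\langle\eta,Mw\rangle,$$
$$w_i=\Pi_{ii}X_i+t_i\sum_{j\ne i}\Pi_{ij}\psi_j.$$
The terms with $\Pi'$ give $\Xi_2$ directly. The terms with $\Pi$ give $\Xi_3$ after one more integration by parts.

Thus $S_\tau=\mathbb E[\Xi_1+\Xi_2+\Xi_3\mid Y]$. We have $\mathbb E\psi_i=0$, $\mathbb EX_i\psi_i=1$ and $J\ge1$, so independence gives
$$\mathbb E\Xi_1^2\le CJk,\qquad\mathbb E\Xi_2^2=2\sum_{i,j}\mathbb E[t_it_j]\,(M^TM)_{ij}^2\le CD,\qquad\mathbb E\Xi_3^2\le\mathbb E|w|^2\le CJk.$$
Jensen's inequality proves (iv). ∎

## 4. Consistency of Point Estimators

In Section 4.1 we measure how far apart the laws $P_\tau$ are. Section 4.2 combines this with the score bounds to prove the main theorems. Section 4.3 allows several hyperparameters, and Section 4.4 gives examples.

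### 4.1. Separation of the Data Laws

Let $\rho(P,P')=\int\sqrt{dP\,dP'}$ be the Hellinger affinity. For positive definite $K$ and $K'$, define
$$\Delta(K,K')=\big\|(K+K')^{-1/2}(K'-K)(K+K')^{-1/2}\big\|_{HS}.$$
Equivalently, $\Delta^2=\sum_j\tanh^2(\frac12\log\mu_j)$, where the $\mu_j$ are the eigenvalues of $K^{-1}K'$. This is a bounded-summand version of the sum in the Feldman–Hájek theorem. Part (i) below uses concentration of quadratic forms to separate log-concave measures, as do Boedihardjo and Xie [3].

**Proposition 4.1.**

*(i) If $P$ and $P'$ are centred and log-concave with invertible covariances $K$ and $K'$, then*
$$\rho(P,P')\le C\exp\big(-c\,\Delta(K,K')^{1/2}\big).$$

*(ii) For $0\le\sigma<\tau$,*
$$\rho(P_\sigma,P_\tau)\le C\exp\big(-c\,(1-\sigma^2/\tau^2)^{1/2}D(\tau)^{1/4}\big),\tag{4.1}$$
$$\rho(P_\sigma,P_\tau)\le3\Big(\frac{1+\sigma^2\lambda_1}{1+\tau^2\lambda_1}\Big)^{1/8},\tag{4.2}$$
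$$d_{TV}(P_\sigma,P_\tau)\le\int_\sigma^\tau G(s)\,\frac{ds}s.\tag{4.3}$$

*Proof.* For every event $E$, Cauchy–Schwarz gives $\rho(P,P')\le P(E)^{1/2}+P'(E^c)^{1/2}$.

For (i), put $Q=(K+K')^{-1}$ and $h(y)=\langle Q(K'-K)Qy,y\rangle$. The means of $h$ under $P'$ and $P$ differ by $\Delta^2$. Since $K,K'\preceq Q^{-1}$, (L3) bounds both variances by $8\Delta^2$. Let $E$ be the event that $h$ exceeds the midpoint of the two means, and apply (L1).

For (4.1), take $K=I+\sigma^2\Sigma$ and $K'=I+\tau^2\Sigma$ in (i). Then
$$\Delta^2=\sum_j\Big(\frac{(\tau^2-\sigma^2)\lambda_j}{2+(\tau^2+\sigma^2)\lambda_j}\Big)^2\ge\tfrac14(1-\sigma^2/\tau^2)^2D(\tau).$$

For (4.2), let $Y_1$ be the coordinate along the leading eigenvector. Its variance under $P_s$ is $v_s=1+s^2\lambda_1$. Take $E=\{|Y_1|>(v_\sigma v_\tau)^{1/4}\}$. Chebyshev's inequality gives $P_\sigma(E)\le(v_\sigma/v_\tau)^{1/2}$, and (L2) gives $P_\tau(E^c)\le2(v_\sigma/v_\tau)^{1/4}$.

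For (4.3), integrate the inequality $(p_\sigma-p_\tau)_+\le\int_\sigma^\tau p_s(S_s)_-\,ds/s$ over $y$. ∎

### 4.2. Convergence of Maximizers

Let $\tau^\dagger>0$ be the true scale, and write $\mathbb P^\dagger$ and $\mathbb E^\dagger$ for probability and expectation under it. Put
$$D=D(\tau^\dagger),\qquad R_\tau=\frac{p_\tau(Y)}{p_{\tau^\dagger}(Y)},\qquad\kappa=1+D^{-1/2}\sup_{|\log(\tau/\tau^\dagger)|\le1}G(\tau).$$

**Theorem 4.2.** *Let Assumptions 2.1 hold, and suppose that $D\ge1$.*

*(i) For $0<t\le\sqrt D$,*
$$\mathbb P^\dagger\Big(\Big|\log\frac{\hat\tau}{\tau^\dagger}\Big|\ge\frac t{\sqrt D}\Big)\le\mathbb E^\dagger\sup_{|\log(\tau/\tau^\dagger)|\ge t/\sqrt D}R_\tau^{3/4}\le C\kappa\,e^{-c\sqrt t}.$$

*(ii) In all cases $\kappa\le CD^5$ and $\kappa\le C(1+(\tau^\dagger)^2\lambda_1)$. In Example 2.2, $\kappa\le1+\sqrt{qd/D}$. In Example 2.3, $\kappa\le C\sqrt J$.*

*(iii) Put $\varepsilon=1/(4\kappa\sqrt D)$. Every estimator $\tilde\tau$ satisfies*
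$$\max_{\tau\in\{\tau^\dagger,\,e^{2\varepsilon}\tau^\dagger\}}P_\tau\big(|\log(\tilde\tau/\tau)|\ge\varepsilon\big)\ge\tfrac14.$$

In the next theorem the dimensions, the prior, the operator and the noise level may all depend on an index $N$.

**Theorem 4.3.** *For any sequence of models satisfying Assumptions 2.1, the following are equivalent.*

- *(a) $D_N(1)\to\infty$.*
- *(b) $\hat\tau_N\to\tau^\dagger$ in probability, for every $\tau^\dagger>0$.*
- *(c) Some sequence of estimators is consistent at every point of some open interval in $(0,\infty)$.*

*Remark.* The error of $\hat\tau$ is thus always $O_P(D^{-1/2}\log^2D)$ as $D\to\infty$. When $\kappa$ is bounded it is $O_P(D^{-1/2})$, and this rate is optimal. Gaussian priors have bounded $\kappa$. Among log-concave priors with a given covariance they are therefore the hardest case, up to the logarithm.

*Proof of Theorem 4.2.* Part (ii) follows from Proposition 3.1, since $D(\tau)\le e^4D$ on the range that defines $\kappa$. For (iii), (4.3) shows that the two laws are at total variation distance at most $2\varepsilon\kappa\sqrt D=1/2$. The two events on which the estimator succeeds are disjoint, so the two failure probabilities sum to at least $1/2$.

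The first inequality in (i) holds because $R_{\hat\tau}\ge1$. For the second we use a one-sided variant of the Hellinger method of [12]. Rescale $X$ so that $\tau^\dagger=1$, and put
$$\delta=t/\sqrt D\le1,\qquad\rho(\sigma)=\rho(P_\sigma,P_1).$$

The derivative of $R_\sigma^{3/4}$ with respect to $\log\sigma$ is $\frac34R_\sigma^{3/4}S_\sigma$, and $R_\sigma\to0$ as $\sigma\to\infty$. Integrating from $\tau$ towards larger scales gives
$$\sup_{\tau\ge e^\delta}R_\tau^{3/4}\le\int_{e^\delta}^\infty R_\sigma^{3/4}(S_\sigma)_-\frac{d\sigma}\sigma,$$
$$\sup_{\tau\le e^{-\delta}}R_\tau^{3/4}\le R_{e^{-\delta}}^{3/4}+\int_0^{e^{-\delta}}R_\sigma^{3/4}(S_\sigma)_-\frac{d\sigma}\sigma.$$
By Cauchy–Schwarz,
$$\mathbb E^\dagger\big[R_\sigma^{3/4}(S_\sigma)_-\big]=\int p_\sigma^{1/2}(S_\sigma)_-\,(p_\sigma p_1)^{1/4}\,dy\le G(\sigma)\rho(\sigma)^{1/2},$$
and in the same way $\mathbb E^\dagger R_\sigma^{3/4}\le\rho(\sigma)^{1/2}$. The expectation in (i) is therefore at most
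$$\rho(e^{-\delta})^{1/2}+\int_{|\log\sigma|\ge\delta}G(\sigma)\rho(\sigma)^{1/2}\frac{d\sigma}\sigma.\tag{4.4}$$

For $s=|\log\sigma|\le1$, (4.1) gives $\rho(\sigma)^{1/2}\le C\exp(-c(s\sqrt D)^{1/2})$. The first term of (4.4) is then at most $Ce^{-c\sqrt t}$. The range $\delta\le s\le1$ contributes at most
$$C\kappa\sqrt D\int_\delta^\infty e^{-c(s\sqrt D)^{1/2}}ds\le C\kappa e^{-c\sqrt t}.$$

Since $\sqrt t\le D^{1/4}$, it remains to bound the integral over $|\log\sigma|\ge1$ by $Ce^{-cD^{1/4}}$. Take the geometric mean of (4.1) and (4.2), and absorb the polynomial bound of Proposition 3.1(i) into the exponential. With $v_s=1+s^2\lambda_1$, this gives
$$G(\sigma)\rho(\sigma)^{1/2}\le C\exp\big(-cD(\sigma\vee1)^{1/4}\big)\Big(\frac{v_{\sigma\wedge1}}{v_{\sigma\vee1}}\Big)^{1/32}.$$
Put $\sigma_1=\lambda_1^{-1/2}$. There are four ranges, some of which may be empty.

- If $\sigma\ge e\vee\sigma_1$, then $v_1/v_\sigma\le2\big((1\vee\sigma_1)/\sigma\big)^2$.
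- If $e\le\sigma\le\sigma_1$, then $D(\sigma)\ge\frac14\sigma^4\operatorname{tr}\Sigma^2\ge\frac14\sigma^4D$.
- If $\sigma_1\le\sigma\le e^{-1}$, then $v_\sigma/v_1\le2\sigma^2$.
- If $\sigma\le\sigma_0:=\sigma_1\wedge e^{-1}$, then Proposition 3.1(ii) and (2.2) give $G(\sigma)\le C(\sigma/\sigma_0)^2\sqrt D$. Also $\rho(\sigma)^{1/2}\le Ce^{-cD^{1/4}}$ by (4.1).

In each case the integral against $d\sigma/\sigma$ is at most $Ce^{-cD^{1/4}}$. ∎

*Proof of Theorem 4.3.* Under (a), $D=D_N(\tau^\dagger)\to\infty$ for every $\tau^\dagger>0$. Taking $t=\varepsilon\sqrt D$ in Theorem 4.2, with $0<\varepsilon\le1$, gives
$$\mathbb P^\dagger\big(|\log(\hat\tau_N/\tau^\dagger)|\ge\varepsilon\big)\le CD^5\exp(-c\,\varepsilon^{1/2}D^{1/4})\to0.$$
So (a) implies (b), and (b) implies (c).

Suppose that (a) fails, so that $D_N(1)$ is bounded along a subsequence. By Proposition 3.1(i), $G_N$ is then uniformly bounded on bounded intervals along that subsequence. By (4.3), every open interval contains two fixed points whose laws remain at total variation distance at most $1/2$. No estimator is consistent at both, so (c) fails. ∎

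The principle of [7], that hyperparameters are determined up to equivalence of measures, now takes the following form.

**Corollary 4.4.** *Let $Z=(Z_j)_{j\ge1}$ be a centred random sequence with log-concave finite-dimensional marginals, whose covariance $\Sigma$ is bounded on $\ell^2$. Let $\eta$ be an independent sequence of i.i.d. standard normal variables. If $\Sigma$ is Hilbert–Schmidt, the laws of $\tau Z+\eta$ for $\tau\ge0$ are all equivalent. Otherwise they are pairwise singular.*

*Proof.* Consider the first $N$ coordinates. In the first case, Lemma A.2 bounds the relative entropy between any two of the laws uniformly in $N$. The likelihood ratio martingales are then uniformly integrable, which gives absolute continuity in both directions. In the second case, for $\tau>0$,
$$D_N(\tau)\ge\frac{\tau^4\|\Sigma_N\|_{HS}^2}{(1+\tau^2\|\Sigma\|)^2}\to\infty,$$
so the affinities tend to zero by (4.1). ∎

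The same criterion governs fully Bayesian inference for $\tau$.

**Corollary 4.5.** *Give $\tau$ a fixed prior $\pi$ whose density is continuous and positive at $\tau^\dagger$. If $D_N(1)\to\infty$, the posterior of $\tau$ concentrates at $\tau^\dagger$ in probability.*

*Proof.* Fix $\delta\in(0,1)$, and let $U=[\tau^\dagger,\tau^\dagger(1+c\delta D^{-5})]$. For $\sigma\in U$, (4.3) and Proposition 3.1(i) give $d_{TV}(P_\sigma,P_{\tau^\dagger})\le\delta$, and hence $\mathbb P^\dagger(R_\sigma<1/2)\le2\delta$. By Markov's inequality, $\int R_\sigma\,d\pi\ge\pi(U)/4$ with probability at least $1-4\delta$. This lower bound is of order $D^{-5}$. By Theorem 4.2, the contribution to the integral from outside any fixed neighbourhood of $\tau^\dagger$ is $O_P(D^{-6})$. ∎

### 4.3. Several Hyperparameters

Now let the prior density be proportional to $\exp(-\sum_{i=1}^r\theta_ig_i)$. Each $g_i:\mathbb R^d\to[0,\infty)$ is convex, even and homogeneous of some degree at least one, and $\sum_ig_i$ vanishes only at the origin. The noise level is also unknown.

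The parameter $\vartheta=(\theta,\gamma)$ ranges over a closed box in $(0,\infty)^{r+1}$ that contains the true value $\vartheta^\dagger$. Its sides have length at most $\ell$ on the logarithmic scale, where $\ell\ge1$. Write $p_\vartheta$ and $K_\vartheta$ for the density and covariance of $y$, and let $\hat\vartheta$ maximize $p_\vartheta(y)$ over the box.

**Theorem 4.6.** *For all $t>0$,*
$$\mathbb P^\dagger\big(\Delta(K_{\hat\vartheta},K_{\vartheta^\dagger})\ge t\big)\le\big(C\ell\,n(n+d)\big)^{r+1}e^{-c\sqrt t}.$$

For fixed $r$ and $\ell$, the estimator therefore excludes every parameter whose covariance is at $\Delta$-distance much larger than $\log^2(n+d)$ from the true one.

*Proof.* Divide the box into cells of logarithmic side at most $h=c_0/(n(n+d))$, where $c_0$ is a small universal constant. In each cell let $\vartheta_*$ be the corner with the smallest weights and the largest noise level.

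Let $\mathcal Z(\theta)$ be the normalizing constant of the prior. Since $e^hg_i(u)\le g_i(e^hu)$, we have $\mathcal Z(\theta)\ge e^{-hd}\mathcal Z(\theta_*)$ on the cell. The function $\mathcal Z(\theta)\gamma^np_\vartheta(y)$ decreases in each $\theta_i$ and increases in $\gamma$. Hence, on the cell,
$$p_\vartheta\le e^{c_0/n}p_{\vartheta_*},\qquad\int|p_\vartheta-p_{\vartheta_*}|\le4c_0/n.$$

By Cauchy–Schwarz and the fourth moment bound from (L1), every vector $v$ satisfies
$$|\langle v,(K_\vartheta-K_{\vartheta_*})v\rangle|\le C\sqrt{c_0/n}\,\langle v,K_{\vartheta_*}v\rangle.$$
For small $c_0$, the logarithms of the ordered eigenvalues of $K_{\vartheta^\dagger}^{-1}K_\vartheta$ and $K_{\vartheta^\dagger}^{-1}K_{\vartheta_*}$ therefore differ by at most $n^{-1/2}$. The two distances to $K_{\vartheta^\dagger}$ then differ by at most $1/2$.

On the event in the theorem, some corner thus has $\Delta(K_{\vartheta_*},K_{\vartheta^\dagger})\ge t-1/2$ and $p_{\vartheta_*}(y)\ge e^{-1}p_{\vartheta^\dagger}(y)$. For each such corner the latter inequality has probability at most
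$$\sqrt e\,\rho(P_{\vartheta_*},P_{\vartheta^\dagger})\le Ce^{-c\sqrt t},$$
by Markov's inequality and Proposition 4.1(i). A union bound over the cells finishes the proof. ∎

### 4.4. Examples

**Example 4.7 (Bayesian Lasso).** Let $g(u)=\|u\|_1$, and let $a_1^2,\dots,a_n^2$ be the eigenvalues of $AA^T$. Then
$$D=\sum_j\Big(\frac{2(\tau^\dagger)^2a_j^2}{2(\tau^\dagger)^2a_j^2+\gamma^2}\Big)^2,$$
and $\kappa$ is bounded by a universal constant. The maximizer attains the optimal rate $D^{-1/2}$ for every design with $D\to\infty$. If $A$ has orthonormal rows and $\gamma$ is fixed, this rate is $n^{-1/2}$, however large $d$ may be.

Suppose next that $\gamma$ is unknown. Assume that each of two fixed disjoint compact intervals contains at least $m$ of the $a_j$, where $m/\log^4(n+d)\to\infty$. Theorem 4.6, on a fixed box, gives $\Delta=o_P(\sqrt m)$. So the fitted variance $2\hat\tau^2a_j^2+\hat\gamma^2$ is asymptotically correct at some point of each interval, and both $\hat\tau$ and $\hat\gamma$ are consistent.

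**Example 4.8 (Total Variation).** Take $q=1$ in Example 2.2, and suppose that $|\nabla g|^2\le\omega d$ almost everywhere. For isotropic total variation on a two-dimensional grid we may take $\omega=16$. Suppose also that at least $bd$ singular values of $A$ are at least $a$. This covers denoising, inpainting from a fixed fraction of the pixels, and deblurring with a passband that contains a fixed fraction of the frequencies.

The Cramér–Rao inequality gives $\operatorname{Cov}X\succeq F^{-1}$, where $F=\mathbb E[\nabla g(X)\nabla g(X)^T]$. Since $\operatorname{tr}F\le\omega d$, at most $bd/2$ eigenvalues of $F$ exceed $2\omega/b$. By the min-max principle, at least $bd/2$ eigenvalues of $\Sigma$ are at least $a^2b/(2\omega\gamma^2)$. For fixed $a,b,\gamma,\tau^\dagger$ it follows that $D\asymp d$ and that $\kappa$ is bounded. The weight is recovered at the optimal rate $d^{-1/2}$.

**Example 4.9 (Smoothing Operators).** Suppose that $\lambda_j\asymp\gamma^{-2}j^{-2s}$ for $j\le n$, with $s>1/4$ and $\gamma\le1$. Then $D\asymp\min(n,\gamma^{-1/s})$ for fixed $\tau^\dagger$. Consistency holds if and only if $n\to\infty$ and $\gamma\to0$, with no relation between the two. The theorem of [7] assumes that every observed mode lies far above the noise, and its experiments suggest that empirical Bayes does not need this. For the scale parameter this is now proved, with neither Gaussianity nor simultaneous diagonalizability.

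## 5. Conclusions

For centred log-concave priors, the spectral sum (2.1) decides whether a regularization parameter can be learned from one data set. Maximum marginal likelihood succeeds whenever any method does. What must be large is $D$, rather than the number of observations.

Several questions remain. We do not know whether the factor $\log^2D$ is needed when $\kappa$ is unbounded. We have proved concentration of the likelihood, but not the uniqueness of its maximizer or the local strong log-concavity also suggested in [25]. For several hyperparameters our condition is only sufficient. Finally, the prior is assumed to be correctly specified and to have mean zero, which excludes positivity constraints.

## Appendix A. Supporting Lemmas

In each lemma $\eta$ is standard Gaussian and independent of the signal. The first proof uses Eldan's stochastic localization [8], in the form described in [13]. For isotropic measures the intermediate bound (A.1) is due to Guan [11]; see also [14]. The third moment estimate is the one in [18].

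**Lemma A.1.** *Let $W$ be log-concave with covariance $\Sigma_0$, not necessarily centred, and put $Y=W+\eta$. Define $m(y)=\mathbb E[W\mid Y=y]$ and $S(y)=\mathbb E[\langle\eta,W\rangle\mid Y=y]$. Then*
$$\mathbb E|m(Y)|^2+\mathbb ES(Y)^2\le C\big(|\mathbb EW|^2+\operatorname{tr}\Sigma_0^2\big).$$

*Proof.* Observe $Y_t=tW+B_t$, where $B$ is an independent Brownian motion. The conditional law of $W$ given the observations up to time $t$ is log-concave and depends only on $Y_t$. Its mean $m_t$ and covariance $\Sigma_t$ satisfy
$$dm_t=\Sigma_t\,d\tilde B_t,\qquad d\Sigma_t=\sum_kH_k\,d\tilde B_t^k-\Sigma_t^2\,dt.$$
Here $\tilde B$ is a Brownian motion, and $(H_k)_{ij}$ is the conditional third central moment tensor.

Work in an eigenbasis of $\Sigma_t$, with eigenvalues $s_i$. Write $(H_k)_{ij}=\sqrt{s_is_js_k}\,T_{ijk}$, where $T_{ijk}=\mathbb E\xi_i\xi_j\xi_k$ for an isotropic log-concave $\xi$. Indices with $s_i=0$ are omitted. For the matrix $M=(T_{ijk})_{j,k}$, (L3) gives
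$$\|M\|_{HS}^2=\mathbb E\big[\xi_i\langle M\xi,\xi\rangle\big]\le\sqrt8\,\|M\|_{HS}.$$
Hence $\sum_{j,k}T_{ijk}^2\le8$ for each $i$.

Let $\phi(s)=s^2/(1+s)=s-1+(1+s)^{-1}$ and $\Psi_t=\operatorname{tr}\phi(\Sigma_t)$. Since $\phi$ is increasing, the term $-\Sigma_t^2\,dt$ contributes a nonpositive drift to $\Psi_t$. With $Q=(I+\Sigma_t)^{-1}$, the Itô correction is
$$\sum_k\operatorname{tr}(Q^2H_kQH_k)=\sum_{i,j,k}\frac{s_is_js_k}{(1+s_i)^2(1+s_j)}\,T_{ijk}^2.$$
Each coefficient is at most $\phi(\max(s_i,s_j,s_k))\le\phi(s_i)+\phi(s_j)+\phi(s_k)$. By symmetry of $T$, the correction is at most $24\Psi_t$. Thus $e^{-24t}\Psi_t$ is a nonnegative local supermartingale, and $\mathbb E\Psi_1\le e^{24}\operatorname{tr}\Sigma_0^2$.

Let $V$ be minus the log-density of $Y$. It is convex, with
$$\nabla V=y-m,\qquad\nabla^2V=I-\nabla m,\qquad\nabla m(y)=\operatorname{Cov}(W\mid Y=y).$$
In particular $0\preceq\Sigma_1\preceq I$, so $\operatorname{tr}\Sigma_1^2\le2\Psi_1$. Applying the resulting bound to $\sqrt t\,W$ gives
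$$\mathbb E\operatorname{tr}\Sigma_t^2\le C\operatorname{tr}\Sigma_0^2\qquad\text{for all }t>0.\tag{A.1}$$
The Itô isometry yields
$$\mathbb E|m(Y)|^2=|\mathbb EW|^2+\int_0^1\mathbb E\operatorname{tr}\Sigma_t^2\,dt,$$
which proves the bound for $m$.

Finally, $S=\langle\nabla V,m\rangle-\operatorname{div}m$. The first two derivatives of $m$ are bounded and $Y$ has exponential tails, so we may integrate by parts twice. This gives
$$\mathbb ES^2=\mathbb E\operatorname{tr}\big((\nabla m)^2\big)+\mathbb E\langle m,\nabla^2V\,m\rangle\le\mathbb E\operatorname{tr}\Sigma_1^2+\mathbb E|m(Y)|^2.\qquad∎$$

**Lemma A.2.** *For $i=0,1$, let $W_i$ be log-concave with $\|\mathbb EW_iW_i^T\|_{HS}\le\beta$, where $\beta\ge1$. Let $Q_i$ be the law of $W_i+\eta$. Then*
$$\int\Big(\log\frac{dQ_1}{dQ_0}\Big)^2dQ_1\le C\beta^4.$$

*Proof.* Write $Q_i=e^{\ell_i}N$. Then $\ell_i$ is convex, and its gradient is the conditional mean $m_i$, which is $1$-Lipschitz by the preceding proof. Lemma A.1 gives $\int|m_i|^2dQ_i\le C\beta^2$. By (L5), $0\le\int\ell_i\,dQ_i\le C\beta^2$, and there is a coupling of $Y_0\sim Q_0$ and $Y_1\sim Q_1$ with $\mathbb E|Y_1-Y_0|^2\le C\beta^2$.

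Convexity gives
$$\mathbb E\ell_0(Y_1)\ge\mathbb E\ell_0(Y_0)+\mathbb E\langle m_0(Y_0),Y_1-Y_0\rangle\ge-C\beta^2.$$
Hence $\Lambda=\ell_1-\ell_0$ satisfies $0\le\mathbb E\Lambda(Y_1)\le C\beta^2$.

Poincaré constants are subadditive under convolution, so by (L4) that of $Q_1$ is at most $C\beta$. Also
$$|\nabla\Lambda(Y_1)|\le|m_1(Y_1)|+|m_0(Y_0)|+|Y_1-Y_0|.$$
Therefore $\operatorname{Var}\Lambda(Y_1)\le C\beta^3$, and the claim follows. ∎

**Lemma A.3.** *Let $(W_H,W_L)$ be centred and log-concave, with $W_H\in\mathbb R^k$. Let $f$ be the density of $Y_H=W_H+\eta_H$, and put $\chi(a)=1+k+\log(\sup f/f(a))$. Then*
$$\mathbb E\chi(Y_H)^8\le C(1+k)^8,\qquad\log\frac{\sup f}{f(0)}\le2k,$$
*and for every $a\in\mathbb R^k$,*
$$\mathbb E[W_LW_L^T\mid Y_H=a]\preceq C\chi(a)^2\,\mathbb E[W_LW_L^T].$$

*Proof.* Let $a_*$ maximize $f$. Integrating $f((a+a_*)/2)\ge\sqrt{f(a)f(a_*)}$ over $a$ gives
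$$\mathbb Ee^{U/2}\le2^k,\qquad U=\log\frac{\sup f}{f(Y_H)}\ge0.$$
This proves the moment bound and shows that $\mathbb EU\le2k\log2$. Since $\log f$ is concave and $\mathbb EY_H=0$, Jensen's inequality gives $\log(\sup f/f(0))\le\mathbb EU\le2k$.

For the last claim, let $\zeta$ be a linear functional of $W_L$ with $\mathbb E\zeta^2=1$. Functionals that vanish almost surely need no argument. Let $R$ be the $2/3$ quantile of $|\zeta|$ given $Y_H=a$. After changing the sign of $\zeta$ if necessary, $\mathbb P(\zeta\ge R\mid Y_H=a)\ge1/6$.

For an interval $E$, put $F_E(a')=\mathbb E[\varphi(a'-W_H)\mathbf 1_{\zeta\in E}]$. The Prékopa–Leindler inequality for the law of $(W_H,W_L)$ gives, for every $a'$,
$$F_{[R/2-1,\infty)}\Big(\frac{a+a'}2\Big)\ge\sqrt{F_{[R,\infty)}(a)\,F_{[-2,2]}(a')}.$$
We have $F_{[R,\infty)}(a)\ge f(a)/6$ and $F_{[-2,2]}\le\sup f$. Chebyshev's inequality gives $\int F_{[-2,2]}\ge3/4$. Integrating over $a'$, we obtain
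$$2^k\,\mathbb P(\zeta\ge R/2-1)\ge\frac34\Big(\frac{f(a)}{6\sup f}\Big)^{1/2}.$$
By (L1) the probability on the left is at most $Ce^{-cR}$, so $R\le C\chi(a)$. The conditional law of $\zeta$ is log-concave, and (L2) gives $\mathbb E[\zeta^2\mid Y_H=a]\le C\chi(a)^2$. ∎
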